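\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\m}{\mathbf m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Finiteness of conjugacy classes of tuples in reductive subgroups of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $0$, a conjugacy class of tuples in a reductive group $G$ meets a reductive subgroup $M$ in finitely many $M$-classes. We determine exactly the simple groups $G$ in characteristic $p$ for which this holds for every connected reductive $M$, with no hypothesis on separability or reductive pairs. For $p\ge5$ they are, up to isogeny, $SL_d$ and $Sp_d$ with $d<2p$, $SO_d$ with $d<3p$, $G_2$, $F_4$, $E_6$, and, if $p\ge11$, $E_7$ and $E_8$. Whenever the statement fails for $G$, it fails for two commuting elements of order $p$. We also give a criterion for subgroups of maximal rank, which yields counterexamples for reductive pairs in characteristics $3$ and $5$.
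\end{abstract}

\section{Introduction}

Let $M\le G$ be connected reductive groups over an algebraically closed field $k$ of characteristic $p>0$. Both groups act on tuples by simultaneous conjugation. We call $(G,M)$ a \emph{Richardson pair} if $G\cdot\m\cap M^n$ is a finite union of $M$-classes for every $n$ and every $\m\in M^n$. Equivalently, for each finitely generated group $\Gamma$, the map $\operatorname{Hom}(\Gamma,M)/M\to\operatorname{Hom}(\Gamma,G)/G$ has finite fibres.

In characteristic $0$ every pair has this property, by Richardson's tangent space argument \cite{Ri67}. Guralnick \cite[Thm.~1.2]{Gu} proved that the case $n=1$ holds in every characteristic. Bate, Martin, R\"ohrle and Tange \cite[Thm.~1.5]{BMRT} showed that the case $n=2$ can fail. Our main theorem gives the exact range in which the characteristic $0$ statement remains true.

\begin{thm}\label{main}
For a simple algebraic group $G$ over $k$ the following are equivalent.
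\begin{enumerate}[\upshape(i)]
\item $(G,M)$ is a Richardson pair for every connected reductive subgroup $M$.
\item For every such $M$ and every pair $\m$ of commuting elements of order $p$ in $M$, the set $G\cdot\m\cap M^2$ is a finite union of $M$-classes.
\item The type of $G$ occurs in this table.
\[
\begin{array}{c|l}
p=2&A_1,\ B_2\\ \hline
p=3&A_1,\ A_2,\ A_3,\ A_4,\ B_2,\ G_2\\ \hline
p\ge5&A_l\ (l+1<2p),\quad B_l\ (2l+1<3p),\quad C_l\ (l<p),\quad D_l\ (2l<3p),\\
&G_2,\quad F_4,\quad E_6,\quad E_7\ (p\ge11),\quad E_8\ (p\ge11)
\end{array}
\]
\end{enumerate}
\end{thm}

A connected reductive group satisfies (i) exactly when its simple factors do (Lemma~\ref{products}).

To compare this with earlier work, we need two definitions. A subgroup $H$ is \emph{separable} in $G$ if $\Lie C_G(H)=\mathfrak c_\g(H)$. The pair $(G,M)$ is a \emph{reductive pair} if $\Lie M$ has an $M$-stable complement in $\g=\Lie G$. The standard finiteness result in characteristic $p$ is Slodowy's version of Richardson's argument \cite[Thm.~1]{Sl}.

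\begin{prop}\label{slodowy}
If $(G,M)$ is a reductive pair and $\m\in M^n$ generates a separable subgroup of $G$, then $G\cdot\m\cap M^n$ is a finite union of $M$-classes.
\end{prop}

Every subgroup is separable if $G=GL(V)$ or if $p$ is very good for $G$ \cite[Thm.~1.2]{BMRT}. The counterexample of \cite{BMRT} is the reductive pair $(G_2,A_1\tilde A_1)$ with $p=2$. Uchiyama \cite{U}, whose paper is our starting point, found another, $(E_7,A_7)$ with $p=2$, and later a non-connected one \cite[Thm.~8.1]{U3}. These examples come from non-separability.

Theorem~\ref{main} shows that separability does not decide the question. Finiteness holds in the bad cases $(B_2,2)$ and $(G_2,3)$, and it fails for $E_7$ at the very good primes $5$ and $7$. It also holds for many pairs that are not reductive pairs. For classical groups we prove the following.

\begin{thm}\label{modules}
Let $p$ be odd and let $M\le GL(V)$ be connected reductive. Suppose that $\dim V<2p$, or that $p\ge5$, $M\le SO(V)$ and $\dim V<3p$. Then $(GL(V),M)$ is a Richardson pair.
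\end{thm}

The proof of finiteness has three steps.
\begin{enumerate}
\item We treat the basic embeddings that need not give reductive pairs. For $SL_2$, polynomial interpolation on a subgroup of order $p^2$ replaces the splitting of the Lie algebra. Two symmetric squares need a separate argument.
\item We reduce Theorem~\ref{modules} to these cases and to Proposition~\ref{slodowy}.
\item We handle the exceptional groups by induction, using the known lists of their maximal reductive subgroups.
\end{enumerate}

For subgroups of maximal rank, which include the examples of \cite{BMRT} and \cite{U}, we can decide the question pair by pair.

\begin{thm}\label{maxrank}
Let $G$ be simple with root system $\Phi$, and suppose that $(G,p)$ is not $(B_l,2)$, $(C_l,2)$, $(F_4,2)$ or $(G_2,3)$. Let $M$ be a connected reductive subgroup of maximal rank with root system $\Psi$. Then $(G,M)$ is a Richardson pair if and only if $\Z\Phi/\Z\Psi$ has no $p$-torsion.
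\end{thm}

\begin{cor}\label{bad}
Let $p$ be bad for the simple group $G$. There is a reductive pair $(G,M)$, with $M$ connected, that is not a Richardson pair if and only if $(G,p)$ is neither $(B_2,2)$ nor $(G_2,3)$.
\end{cor}

In particular, $(E_6,A_2^3)$ with $p=3$ and $(E_8,A_4A_4)$ with $p=5$ are such pairs. We know of no earlier examples in odd characteristic. Our methods leave the following undecided.

\begin{question}
How does the table in Theorem~\ref{main} change if $M$ is allowed to be disconnected?
\end{question}

Section~2 contains preliminaries. Section~3 proves Theorem~\ref{modules} and the implication (iii)$\Rightarrow$(i) of Theorem~\ref{main}. The implication (i)$\Rightarrow$(ii) is trivial, and Section~4 proves (ii)$\Rightarrow$(iii). Section~5 treats subgroups of maximal rank.

\section{Preliminaries}

\subsection{Notation}

Subgroups are closed, and modules are rational and finite dimensional. A module is \emph{orthogonal} if it has a nondegenerate invariant symmetric bilinear form. We write $L(\lambda)$ for the simple module of highest weight $\lambda$, and $V^{[r]}$ for a Frobenius twist. The \emph{digits} of $\lambda$ are the restricted weights $\lambda_r$ with $\lambda=\sum p^r\lambda_r$. Thus $L(\lambda)=\bigotimes L(\lambda_r)^{[r]}$.

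For a simple group, $h$ is the Coxeter number, $\tilde\alpha$ the highest root and $\alpha_0$ the highest short root. We put $\ell(\lambda)=\langle\lambda,\alpha_0^\vee\rangle$. Root elements are written $x_\alpha(t)$, or $x(t)$ in type $A_1$.

\subsection{Detecting conjugacy classes}

\begin{defn}
Let $f:M\to G$ and $f':M\to G'$ be group homomorphisms. Then $f$ \emph{detects} $f'$ if, for every $n$ and every $\mathbf g\in G^n$, the set $\{f'(\m)\mid f(\m)\in G\cdot\mathbf g\}$ meets only finitely many $G'$-classes. We say that $f$ detects $M$ if it detects the identity map of $M$. A module stands for the corresponding representation.
\end{defn}

Detection is transitive. A map that detects $f_1$ and $f_2$ detects $(f_1,f_2)$. A surjection with finite kernel detects its source, so $V^{[r]}$ detects $V$, and isogenies do not affect our problem. Now let $M\le N\le G$. If $(G,N)$ and $(N,M)$ are Richardson pairs, so is $(G,M)$. If $(G,M)$ is a Richardson pair, so is $(N,M)$.

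\begin{lem}\label{basic}
Let $M$ be connected reductive.
\begin{enumerate}[\upshape(a)]
\item An $M$-module detects each of its direct summands.
\item If $\Lie M\to\mathfrak{gl}(V)$ is a split injection of $M$-modules, then $V$ detects $M$. This applies if the trace form of $V$ is nondegenerate on $\Lie M$.
\item If $M$ is semisimple and $p\nmid\dim(N\otimes W)$, then $N\otimes W$ detects $N$.
\item A homomorphism of algebraic groups $M\to G$ with finite kernel detects $M\to M/[M,M]$. It therefore detects $M$ if it detects each simple adjoint quotient of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the Krull--Schmidt theorem for modules of a free group. Part (b) is Proposition~\ref{slodowy} for $GL(V)$. For (c), apply (b) to $SL(N)\times SL(W)$. For (d), embed $G$ in some $GL(V)$. By (a), the determinants of the weight spaces of $Z(M)^\circ$ on $V$ are detected. They generate a subgroup of finite index in the character group of $M$.
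\end{proof}

The natural module detects $SL(V)$, because $GL(V)=k^*SL(V)$. For odd $p$ it detects $Sp(V)$ and $SO(V)$, by (b).

\begin{lem}\label{products}
If all simple factors of a connected reductive group $N$ satisfy Theorem~\textup{\ref{main}(i)}, then so does $N$.
\end{lem}

\begin{proof}
Let $M\le N$ be connected reductive, with images $M_i$ in the simple adjoint quotients of $N$. By hypothesis the inclusion detects each map $M\to M_i$. Each simple adjoint quotient of $M$ factors, as an abstract group, through some $M_i$. Apply Lemma~\ref{basic}(d).
\end{proof}

The next lemma is a case of \cite[Thm.~A]{Ri82}. It applies in particular to Levi subgroups.

\begin{lem}\label{torsionfree}
Let $M\le G$ be of maximal rank, with closed root system $\Psi\subseteq\Phi$. If $\Z\Phi/\Z\Psi$ has no $p$-torsion, then $(G,M)$ is a Richardson pair.
\end{lem}

\begin{proof}
Let $S=Z(M)$, with its reduced structure. A root $\alpha$ is trivial on $S$ exactly when some $p^a\alpha$ lies in $\Z\Psi$, and hence exactly when $\alpha\in\Psi$. So $\g^S=\Lie M$. Put $Y=G/C_G(\m)$. For $y\in Y^S$, the surjection $\g\to T_yY$ remains surjective on $S$-invariants. Thus every $M$-orbit in $Y^S$ is open, and there are finitely many. The points of $G\cdot\m\cap M^n$ correspond to points of $Y^S$.
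\end{proof}

The following reduction uses the induction argument familiar from K\"ulshammer's question; see \cite{Sl}.

\begin{lem}\label{sylow}
Let $k=\overline\F_p$ with $p$ odd. Let $M$ be $SL(W)$ or $SO(W)$, and suppose that $M$ is simple. Let $U$ be a maximal unipotent subgroup, and let $f:M\to G$ have finite kernel. Suppose that, for all $n$, the tuples in $U^n$ whose images lie in a given $G$-class meet finitely many $M$-classes. Then $f$ detects $M$.
\end{lem}

\begin{proof}
Consider the homomorphisms from the free group $F_n$ to $M$ whose composites with $f$ lie in a given $G$-class. The composites have a common kernel of finite index. As $\ker f$ is finite and central, the homomorphisms all factor through one finite group $\Gamma$. Let $P$ be a Sylow $p$-subgroup of $\Gamma$. By hypothesis there are finitely many possibilities for $W|_P$. The $\Gamma$-module $W$ is a summand of the module induced from $W|_P$, so there are finitely many possibilities for it too. Finally, $W$ detects $M$.
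\end{proof}

\subsection{Extensions of simple modules}

\begin{prop}[McNinch \cite{Mc}]\label{mcninch}
For a simple group of rank $l$, every module of dimension at most $lp$ is semisimple.
\end{prop}

\begin{prop}[Cline \cite{Cl}]\label{cline}
For $SL_2$ and $\mu\le\lambda$, we have $\Ext^1(L(\lambda),L(\mu))\ne0$ if and only if, for some $r$,
\[
(\mu_r,\mu_{r+1})=(i,a),\qquad(\lambda_r,\lambda_{r+1})=(p-2-i,a+1),
\]
and the other digits of $\lambda$ and $\mu$ agree.
\end{prop}

In this situation let $d=\prod_{s\ne r,r+1}(\mu_s+1)$. Then
\begin{equation}\label{dims}
\dim L(\mu)+\dim L(\lambda)>d(a+1)p,\qquad 2\dim L(\mu)+\dim L(\lambda)\ge d(a+2)p.
\end{equation}
For any group, we call two simple modules \emph{adjacent} if they have a non-split extension. The composition factors of an indecomposable module form a connected graph under adjacency.

\section{The finiteness theorem}

In this section we may assume that $k=\overline\F_p$. Indeed, a counterexample consists of an embedding $M\to G$ of split groups and a tuple $\m$. These are defined over a finitely generated $\overline\F_p$-subalgebra $A$ of $k$. The set $G\cdot\m\cap M^n$ contains infinitely many classes exactly when, for some $d$, the union of its $d$-dimensional classes has dimension greater than $d$. This condition is constructible on $\operatorname{Spec}A$. It holds at the generic point, so it holds at a closed point.

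\subsection{Step 1}

\begin{lem}\label{sl2}
Let $p$ be odd, and let $G$ be $GL(V)$ or a simple group for which $p$ is very good. Let $f:SL_2\to G$ have nonzero differential. If all weights of $SL_2$ on $\g$ are less than $p^2$, then $f$ detects $SL_2$.
\end{lem}

\begin{proof}
We omit $f$ from the notation, and put $e=x'(0)\in\g$, so that $e\ne0$. The $SL_2$-class of a nontrivial tuple $(x(a_1),\dots,x(a_n))$ is determined by $[a_1:\dots:a_n]$. By Lemma~\ref{sylow}, it suffices to show that a $G$-class contains only finitely many pairs $(x(1),x(t))$.

Suppose not. Then a dense open subset of the $t$-line maps into one $G$-class. Choose $t\notin\F_p$ in this subset. Orbit maps are separable, so there is $y\in\g$ such that
\[
F(a):=y-x(a)\cdot y\qquad\text{satisfies}\qquad F(1)=0,\quad F(t)=e.
\]
Now $F$ is a cocycle and $e$ is fixed by every $x(a)$. Hence $F(i+jt)=je$ for $i,j\in\F_p$. The bound on the weights shows that $F$ is a polynomial of degree less than $p^2$. It is determined by these $p^2$ values, so
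\[
F(a)=\frac{a^p-a}{t^p-t}\,e .
\]
The coefficient of $a^j$ in the action of $x(a)$ raises weights by $2j$. It follows that the component $z$ of $y$ of weight $2-2p$ is nonzero, and that $x(1)\cdot z$ involves only weights at most $2$.

Write a representative of the Weyl reflection as $w=x(1)\,v\,x(1)$, with $v$ in the negative root group. Then $v\,x(1)\cdot z=x(-1)\,w\cdot z$. The left side involves only weights at most $2$. The right side has the nonzero component $w\cdot z$ of weight $2p-2>2$. This is a contradiction.
\end{proof}

\begin{lem}\label{squares}
Let $(M,p)$ be $(SL_3,5)$ or $(SO_5,7)$, with natural module $W$. Then $V=S^2W$ detects $M$.
\end{lem}

\begin{proof}
Let $B$ be a Borel subgroup with unipotent radical $U$, and let $\rho$ denote the action of $\uu=\Lie U$ on $V$. The truncated exponential is a bijection $\uu\to U$. Suppose that $g\in GL(V)$ conjugates the tuple $(\exp y_i)$ to $(\exp y_i')$, where $y_i,y_i'\in\uu$. By Lemma~\ref{sylow}, it is enough to find an automorphism of $M$ taking $(y_i)$ to $(y_i')$, since $\operatorname{Out}M$ is finite.

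Grade $V$ by height. The degrees run from $0$ to $4$ if $p=5$, and from $0$ to $8$ if $p=7$. The truncated logarithm of the action of $\exp y$ on $V$ equals $\rho(y)$ plus an error term that raises degrees by at least $p$. If $p=5$ there is no error. If $p=7$, such an error term has rank at most $2$, while $\rho(y)$ has rank at least $8$ for $0\ne y\in\uu$. So the rank of a Lie polynomial in the logarithms tells us whether that polynomial vanishes at $(y_i)$. Hence $y_i\mapsto y_i'$ extends to an isomorphism $\theta:\h\to\h'$ between the subalgebras generated by the two tuples. For degree reasons the errors disappear from products of three or more factors. Therefore
\begin{equation}\label{prod}
g\,\rho(z_1)\cdots\rho(z_j)\,g^{-1}=\rho(\theta z_1)\cdots\rho(\theta z_j)\qquad(z_1,\dots,z_j\in\h,\ j\ge3).
\end{equation}

An element $y\in\uu$ is regular exactly when $\rho(y)^{\dim W}\ne0$. So $\theta$ preserves regularity. The non-regular elements form the union of the nilradicals $\s,\s'$ of the two standard maximal parabolic subalgebras. For $SL_3$ both are abelian. For $SO_5$ we let $\s$ be the abelian one, and then $\s'$ is a Heisenberg algebra. In that case $\s$ has a nondegenerate quadratic form $q$, and the Levi subgroup induces all similitudes of $q$. Moreover $\rho(y)^4=q(y)^2E$ on $\s$, for a fixed operator $E\ne0$. By \eqref{prod},
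\begin{equation}\label{sim}
\text{$\theta$ multiplies $q$ by a nonzero constant on }\h\cap\s\cap\theta^{-1}(\s).
\end{equation}

\emph{Suppose that $\h$ has no regular element.} Then each of $\h,\h'$ lies in $\s$ or $\s'$. For $SL_3$, we move both into $\s$ by automorphisms, and the Levi subgroup induces $GL(\s)$. For $SO_5$, the normalizer of $\s'$ induces all automorphisms of $\s'$, which settles the case $\h=\s'$. Proper subalgebras of $\s'$ are conjugate into $\s$. So in the other cases we may assume that $\h,\h'\subseteq\s$, and we finish by \eqref{sim} and Witt's theorem.

\emph{Suppose that $\h$ contains a regular element $e$.} If $M=SL_3$ and $\h=\uu$, then $\theta$ permutes $\s$ and $\s'$. Every such automorphism of $\uu$ comes from $B$ and the graph automorphism. We now exclude this case.

After conjugating the tuples by elements of $B$, we may assume that $e$ is a sum of simple root vectors and that $\theta e=e$. We have $\uu=ke\oplus\s$, and $\ad e$ has one Jordan block on $\s$. So a subalgebra containing $e$ is determined by its dimension, and $\h=\h'$. The map $\theta$ preserves $\h\cap\s$: this is the set of non-regular elements of $\h$ if $\h\ne\uu$, and otherwise we use $\s\not\cong\s'$. On this subspace $\theta$ commutes with $\ad e$, so it has the form $c_0+c_1\ad e+c_2(\ad e)^2$ with $c_0\ne0$.

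If $\h=ke$ we are done. Otherwise $\h$ contains the highest root vector $z=e^{\dim W-2}$, the power being taken on $W$, and $\theta z=c_0z$. Expanding the operators of top degree on $W\otimes W$ gives
\[
2\rho(e)^4=6\rho(e)^2\rho(z)\ne0\quad(p=5),\qquad
4\rho(e)^5\rho(z)=10\rho(e)^2\rho(z)^2\ne0\quad(p=7).
\]
So \eqref{prod} forces $c_0=1$. Conjugating by some $\exp(te)$ makes $c_1=0$. The last term matters only if $M=SO_5$ and $\h=\uu$. There it adds a multiple of $z$ to the long simple root vector. This vector and $z$ form a hyperbolic pair for $q$, so \eqref{sim} gives $c_2=0$.
\end{proof}

\subsection{Step 2}

In this step $p$ is odd. A module is \emph{small} if its dimension is less than $2p$, or if $p\ge5$ and it is orthogonal of dimension less than $3p$. We use two observations.

First, the composition factors of an orthogonal module can be grouped into dual pairs and orthogonal simple modules. (Pass to $S^\perp/S$ for a maximal totally isotropic submodule $S$.) So composition factors of small modules are small.

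Second, an indecomposable summand $V_1$ of a small module $V=V_1\oplus V_2$ is small. To see this, suppose that $\dim V_1\ge2p$. Let $b:V\to V^*$ be the form and $c$ its inverse. Then $c_{11}b_{11}+c_{12}b_{21}=1$ in the local ring of module endomorphisms of $V_1$. The second term is not invertible because $\dim V_2<\dim V_1$. So the form is nondegenerate on $V_1$.

\begin{lem}\label{restricted}
Let $X$ be simple and simply connected of rank at least $2$. Every nontrivial small restricted simple module $W=L(\lambda)$ detects $X$.
\end{lem}

\begin{proof}
If $p=3$, then $\dim W\le5$ and $W$ is a natural module of a classical group. So let $p\ge5$, and put $\ell=\ell(\lambda)$.

Suppose first that $\ell+h<p$. Then $\Lie X=L(\tilde\alpha)$. Let $\mu\ne\tilde\alpha$ be a dominant weight linked to $\tilde\alpha$. Writing $\varrho$ for the half sum of the positive roots, we have $\mu+\varrho=w(\tilde\alpha+\varrho)+p\gamma$, with $\gamma\ne0$ in the root lattice. Since $\gamma$ is not minuscule, some coroot takes a value at least $2$ on it. As $\ell(\tilde\alpha+\varrho)\le h+2$, we get $\ell(\mu)+h-1\ge2p-h-2$. Thus $\ell(\mu)>2\ell$, and $\mu$ is not a weight of $\mathfrak{gl}(W)$. By the linkage principle and the absence of self-extensions, $\Lie X$ is a summand of $\mathfrak{gl}(W)$. Lemma~\ref{basic}(b) applies.

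Now suppose that $p\le\ell+h$. By Premet's theorem \cite{Pr}, the weights of $W$ form a saturated set. Choose a root $\beta$ with $\langle\alpha_0,\beta^\vee\rangle=1$. The $\beta$-strings through the weights $\lambda-i\alpha_0$, for $0\le i\le\ell$, are disjoint. Hence
\[
3(\ell+h)>\dim W\ge\sum_{i=0}^{\ell}\bigl(1+|\langle\lambda,\beta^\vee\rangle-i|\bigr)\ge\ell+1+\frac{\ell(\ell+2)}4 .
\]
This gives $\dim W<3h+9+3\sqrt{12h+5}$. L\"ubeck \cite{Lu} lists all restricted simple modules of dimension at most $300$ in rank at most $11$, and of dimension at most $l^3/8$ in rank $l\ge12$. Our bound lies within these ranges. Up to graph automorphisms, the small modules on his lists with $p\le\ell+h$ are the natural modules of classical groups and the following.
\[
\begin{array}{c|ccccccccccc}
X&A_2&A_2&B_2&B_2&B_2&B_3&B_4&C_3&G_2&G_2&F_4\\ \hline
\dim W&6&8&10&13&14&8&16&14&7&14&26\\
p&5&5&5&5&7&5,7&7&5,7&5,7&5,7&11,13\\
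\text{Dynkin index}&5&6&6&14&14&2&4&4&2&8&6
\end{array}
\]
The $C_3$-module here is the orthogonal one. In each column $\Lie X$ is simple, so the trace form is nondegenerate unless $p$ divides the Dynkin index. That happens in the first and fifth columns only. Up to a trivial summand, these are the modules of Lemma~\ref{squares}.
\end{proof}

\begin{lem}\label{semisimple}
Let $X$ be simple and simply connected of rank at least $2$. Every small $X$-module $V$ is semisimple.
\end{lem}

\begin{proof}
Suppose not. By Proposition~\ref{mcninch}, $X$ has rank $2$, $p\ge5$ and $V$ is orthogonal. Also, $V$ has adjacent composition factors $L(\lambda)$ and $L(\mu)$, and the sum of their dimensions lies strictly between $2p$ and $3p$.

Call a dominant weight $\nu$ \emph{low} if $\ell(\nu)+h\le p$, that is, if it lies in the open bottom alcove. The digits of $\lambda$ and $\mu$ give small modules. By the preceding proof, a nonzero digit that is not low gives one of these modules:
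\begin{itemize}
\item for $B_2$, dimension $5$, $10$ or $13$ with $p=5$, or dimension $14$ with $p=7$;
\item for $G_2$, dimension $7$ or $14$ with $p=5$ or $7$.
\end{itemize}
If the $13$-dimensional module occurs, or if $(X,p)=(G_2,5)$, the dimensions force $V$ to have length $2$. Both $V$ and its composition factors are self-dual, so $V$ would be semisimple.

In all other cases $p>h$, and the non-low digits lie on walls of the affine Weyl group. The dimensions also show that one of the two weights, say $\mu$, has only low digits. We prove that $\Ext^1(L(\mu),L(\lambda))=0$ for all such $\lambda,\mu$, by induction on the number of digits.

We may assume that $\lambda$ and $\mu$ are linked. Then $\lambda_0$ is low. The translation principle \cite[II.7.9, II.7.15]{Ja} lets us replace $\mu_0$ by $0$ and $\lambda_0$ by a low weight $\gamma$, without changing the other digits or the $\Ext$ group. Let $X_1$ be the first Frobenius kernel. We have $L(\gamma)=H^0(\gamma)$. By \cite[II.12.15]{Ja}, $H^1(X_1,H^0(\gamma))$ vanishes unless $\gamma=p\nu-\alpha$, with $\alpha$ simple and $\nu\ne0$ dominant. That would give $\ell(\gamma)\ge p-2>p-h$, which is impossible. By the Lyndon--Hochschild--Serre sequence, our $\Ext$ group is therefore zero if $\gamma\ne0$. If $\gamma=0$, it equals the $\Ext$ group obtained by deleting the lowest digits. This completes the induction and gives a contradiction.
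\end{proof}

\begin{lem}\label{rankone}
Every nontrivial small indecomposable $SL_2$-module $N$ detects $SL_2$.
\end{lem}

\begin{proof}
We have $4p-4<p^2$. So by Lemma~\ref{sl2} it suffices to show that $N$ detects a nontrivial module with highest weight at most $2p-2$.

Suppose that $N$ is simple. Write $N=N_0^{[r]}\otimes N'$, with $N_0$ nontrivial and restricted. If $N'$ is nontrivial and $p\mid\dim N$, then $N=L(1)^{[a]}\otimes L(p-1)^{[b]}$. This module is symplectic of dimension $2p$, so it is not small. Hence $N$ detects $N_0$, by Lemma~\ref{basic}(c).

Suppose that $N$ is not simple. If $N$ is orthogonal, we claim that it has adjacent factors $L(\mu)$ and $L(\lambda)$, with $\mu<\lambda$ and with $L(\mu)$ occurring at least twice. If the weights of $N$ are odd, then all factors are symplectic and have even multiplicity, and the claim follows. If the weights are even, let $\lambda$ be the highest one and let $w$ represent the Weyl reflection. The form $(v,wv')$ on $N_\lambda$ is nondegenerate and symmetric. Choose $v\in N_\lambda$ with $(v,wv)\ne0$, and let $N_1$ be the submodule it generates. Then $N_1$ is a quotient of the Weyl module, and the form on $N_1$ has kernel $\operatorname{rad}N_1$. This radical is nonzero, as otherwise $N_1$ would be a summand. Let $L(\mu)$ be a simple quotient of it. Since $\operatorname{rad}N_1$ is totally isotropic, $L(\mu)$ occurs twice in $N$. This proves the claim.

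If $N$ is not orthogonal, then $\dim N<2p$, and we take any adjacent pair with $\mu<\lambda$. In either case \eqref{dims} gives $d=1$ and $a=0$. So
\[
\mu=p^ri,\qquad\lambda=p^r(2p-2-i),
\]
and the composition factors not isomorphic to these two have total dimension less than $p$. No two of those factors are adjacent. So each of them, say $L(\nu)$, is adjacent to $L(\mu)$ or $L(\lambda)$. Since $\dim L(\nu)<p$, Proposition~\ref{cline} leaves two possibilities:
\begin{enumerate}[(1)]
\item $\nu=p^r(2p+i)$, with $3(i+1)<p$;
\item $\nu=p^{r-1}(p-2)$, with $i=1$ and $r\ge1$.
\end{enumerate}
For $p=3$ there is one more formal possibility, $\nu=p^{r+2}$, of dimension $2$; it is excluded because $\dim N\le5$.

In case (2), the three modules have total dimension $3p-3\ge2p$, and their weights are odd. So $N$ is orthogonal and each of them occurs twice, which is impossible. In case (1), $L(\lambda)$ and $L(\nu)$ have total dimension greater than $2p$, so $N$ is orthogonal. If the weights are odd, both occur twice, which is impossible. If the weights are even, then $\nu>\lambda$ contradicts the choice of $\lambda$.

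So $L(\mu)$ and $L(\lambda)$ are the only factors, and all weights of $N$ are divisible by $p^r$. As $p$ is odd, $N$ is the $r$th Frobenius twist of a module with highest weight $2p-2-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modules}]
Replace $M$ by a finite cover that is the product of a torus and simply connected simple groups. By Lemma~\ref{basic}(a) and (d), $V$ detects the weight spaces and the characters of the torus. After twisting each weight space by a character, we may therefore discard the torus. Let $X$ be a simple factor, and write $M=X\times M'$. We must show that $V$ detects $M\to X$. Passing to a summand, we may assume that $V$ is small and indecomposable, and that $X$ acts nontrivially.

We claim that at most one simple factor acts non-semisimply on $V$. By the K\"unneth formula, adjacent simple $M$-modules differ in exactly one tensor factor. Label each edge of the graph of composition factors by the corresponding simple factor of $M$. If a simple factor acts non-semisimply, it labels some edge, because the extension between its first two socle layers is equivariant for the other factors.

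If two labels occur, some vertex meets edges with two different labels. Let these edges change tensor factors of dimensions $a$ and $b$ into factors of dimensions $a'$ and $b'$, where $a\le b$. Then
\[
\dim V\ge(a+a')b+ab'.
\]
By Propositions~\ref{mcninch} and~\ref{cline}, both $a+a'$ and $b+b'$ exceed $p$, and a simple module adjacent to the trivial one has dimension at least $2p-2$. The right side is thus at least $3p+3$ if $b\ge3$, at least $3p+1$ if $b=2$, and at least $4p-3$ if $b=1$. This contradicts $\dim V<3p$ and proves the claim.

So $X$ or $M'$ acts semisimply. Taking isotypic components, we get $V=N\otimes W$, with $N$ an indecomposable $X$-module and $W$ an indecomposable $M'$-module. Suppose that $\dim W>1$ and $p\mid\dim V$. Then the two dimensions are $2$ and $p$, and $V$ is orthogonal. The $2$-dimensional factor is simple and symplectic. So the other factor has a nondegenerate alternating form, which is absurd. By Lemma~\ref{basic}(c), $V$ detects $N$. Clearly $N$ is small.

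If $X=SL_2$, apply Lemma~\ref{rankone}. Otherwise $N$ is simple by Lemma~\ref{semisimple}. Write $N=N_0^{[r]}\otimes N'$, with $N_0$ nontrivial and restricted. Either $N'$ is trivial, or both factors have dimension at least $3$ and hence less than $p$. So $N$ detects $N_0$, and Lemma~\ref{restricted} applies.
\end{proof}

\subsection{Step 3}

\begin{proof}[Proof of \textup{(iii)$\Rightarrow$(i)} in Theorem~\ref{main}]
Theorem~\ref{modules} covers the classical groups for odd $p$. For type $A_1$ every proper connected reductive subgroup is a torus, and Lemma~\ref{basic}(d) applies.

For the other groups we use induction on $\dim G$. By Lemma~\ref{products}, it suffices to place each proper $M$ in a proper connected reductive subgroup $N$ such that $(G,N)$ is a Richardson pair and the simple factors of $N$ occur in the table. The last condition will be evident for each $N$ below. Levi subgroups are covered by Lemma~\ref{torsionfree}.

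\emph{Type $B_2$ with $p=2$.} Take $G=Sp_4$. The pair $(G,Sp_2\times Sp_2)$ is a Richardson pair by Lemma~\ref{basic}(a). So is $(G,SO_4)$, by the special isogeny. We show that $M$ lies in a conjugate of one of these subgroups or in a Levi subgroup. This is clear unless $M$ is of type $A_1$.

If $M$ is irreducible on $k^4$, it acts by a twisted tensor product and lies in $SO_4$. If it has two $2$-dimensional composition factors, it acts semisimply by Proposition~\ref{cline}. It then fixes a nondegenerate plane or two complementary Lagrangian planes. In the remaining case, self-duality shows that $M$ fixes a vector. Its image under the special isogeny fixes a Lagrangian plane and falls under the previous case.

\emph{Type $G_2$ with $p=3$.} All connected reductive subgroups are $G$-completely reducible \cite{St}. So, by \cite{LS}, we can take $N$ to be a Levi subgroup, $A_1\tilde A_1$, $A_2$ or $\tilde A_2$. Lemma~\ref{torsionfree} covers $A_1\tilde A_1$. The natural module of $A_2$ is a summand of the $7$-dimensional $G$-module. The special isogeny then deals with $\tilde A_2$.

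\emph{The other exceptional cases.} Here $p$ is very good. Take $N$ maximal among proper connected reductive subgroups. By \cite[Cor.~6]{LT}, as amended in the corrigendum, $N$ is a Levi subgroup, a maximal connected subgroup, or a certain subgroup $A_1$ of $E_6$ with $p=5$. That subgroup lies in a $D_5$-parabolic, and its image in $D_5$ acts on the natural module as $(L(2)\otimes L(2)^{[1]})\oplus k$. Its highest weight on $\g$ is therefore $22<p^2$, and Lemma~\ref{sl2} applies.

The maximal connected subgroups are listed in \cite[Cor.~2]{LS}. Those of maximal rank are covered by Lemma~\ref{torsionfree}, because $\Z\Phi/\Z\Psi$ has torsion only at bad primes. Those of type $A_1$ have weights at most $2p-2$ on $\g$, so Lemma~\ref{sl2} applies. The rest are as follows. Here the superscripts are the Dynkin indices of the factors, which can be read from the composition factors in \cite[Table~10.1]{LS}.
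\[
\begin{array}{c|l}
F_4&A_1^{8}G_2^{1},\quad G_2^{3}\ (p=7)\\
E_6&A_2^{9},\quad G_2^{3},\quad C_4^{1},\quad F_4^{1},\quad A_2^{2}G_2^{1}\\
E_7&A_2^{21},\quad A_1^{24}A_1^{15},\quad A_1^{7}G_2^{2},\quad A_1^{3}F_4^{1},\quad G_2^{1}C_3^{1}\\
E_8&B_2^{12},\quad A_1^{16}A_2^{6},\quad G_2^{1}F_4^{1}
\end{array}
\]
For the primes in Theorem~\ref{main}(iii), these indices and twice the dual Coxeter number of $G$ are prime to $p$, and the factors have simple Lie algebras. So the Killing form of $\g$ is nondegenerate on $\Lie N$, and Lemma~\ref{basic}(b) applies.
\end{proof}

\section{The counterexamples}

A \emph{family} for $(G,M)$ is an infinite set of pairs of commuting elements of order $p$ in $M$ that are all $G$-conjugate and pairwise not $M$-conjugate. Families survive isogenies and enlargement of $G$. Every simple group missing from the table in Theorem~\ref{main} has a subgroup isogenous to one of the following:
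\[
SL_3\ \ (p=2),\qquad SO_7\ \ (p=3),\qquad Sp_{2p}\text{ or }SO_{3p}\ \ (p\text{ odd}),\qquad E_7\ \ (p=5,7).
\]
So the next two propositions prove (ii)$\Rightarrow$(iii). We use the fact that, in a group of type $A_1$, the pairs $(x(t),x(1))$ are pairwise non-conjugate.

\begin{prop}
There is a family for each of the following pairs.
\begin{enumerate}[\upshape(a)]
\item $(SL_3,PGL_2)$, with $p=2$.
\item $(SO_7,G_2)$, with $p=3$.
\item $(Sp_{2p},SO_p\otimes Sp_2)$ and $(SO_{3p},SO_p\otimes SO_3)$, with $p$ odd.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On binary quadratic forms, $x(t)$ acts as $1+tE_{12}+t^2E_{13}$. For $t\ne0,1$, the vectors $(t,t^2)$ and $(1,1)$ form a basis of $k^2$. The Levi subgroup $GL_2$ is transitive on such bases. So the pairs $(x(t),x(1))$ form a family.

(b) Embed $G_2$ in the usual way, with its torus given by $\epsilon_1=\epsilon_2+\epsilon_3$. Its highest root is $\beta=\epsilon_1+\epsilon_2$. A nontrivial root element for its highest short root has the form $u=x_{\epsilon_1}(c)\,x_{\epsilon_2+\epsilon_3}(c')$ with $c\ne0$. Conjugation by $x_{\epsilon_2}(s)$ fixes $x_\beta(1)$ and sends $u$ to $u\,x_\beta(\pm2cs)$. So the pairs $(u\,x_\beta(t),x_\beta(1))$ are all $SO_7$-conjugate.

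Since $p=3$, both root groups are central in the standard maximal unipotent subgroup $U$ of $G_2$. Suppose that $g\in G_2$ takes one of our pairs to another. Then $U$ and $gUg^{-1}$ are maximal connected unipotent subgroups of the centralizer of the second pair, so they are conjugate in it. We may therefore assume that $g$ normalizes $U$, and then that $g$ lies in the torus. As $g$ fixes $x_\beta(1)$, the two values of $t$ agree.

(c) Let $a_i$, for $i\in\Z/p$, be an orthonormal basis of $k^p$, and let $u\in SO_p$ be the cyclic shift. Let $x(t)$ be a root element of $Sp_2$ or $SO_3$. Define $g_t(a_i\otimes b)=a_i\otimes x(it)b$. This is an isometry of determinant $1$, and it conjugates $(u\otimes1,1\otimes x(1))$ to $(u\otimes x(t),1\otimes x(1))$. Projection to the factor of type $A_1$ shows that these pairs form a family.
\end{proof}

\begin{prop}
If $G$ is of type $E_7$ and $p\in\{5,7\}$, there is a family for $(G,M)$, for some $M$ of type $A_1A_1$.
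\end{prop}

\begin{proof}
Let $P=LQ$ be a maximal parabolic subgroup, with $L$ of type $A_4A_2$ if $p=5$ and of type $A_6$ if $p=7$. Let $u$ be a regular unipotent element of $L$. It has order $p$. Let $Q=Q_1\ge Q_2\ge\cdots$ be the filtration by level. Up to replacing tensor factors by their duals, the nonzero quotients $Q_i/Q_{i+1}$ are
\[
\Lambda^2k^5\otimes k^3,\quad k^5\otimes k^3,\quad k^5\qquad(p=5);\qquad\qquad\Lambda^3k^7,\quad k^7\qquad(p=7).
\]
They are all free $k\langle u\rangle$-modules. Hence $H^1(\langle u\rangle,Q_i)$ is trivial for every $i$. It follows that every element of order $p$ in $uQ$ is $Q$-conjugate to $u$, and that every $u$-fixed element of $Q_i/Q_{i+1}$ lifts to $C_Q(u)$.

We use three facts from \cite[Thms.~1.1, 1.2]{Se}. Call a subgroup of type $A_1$ \emph{good} if its weights on $\g$ are at most $2p-2$. Then $u$ lies in a good subgroup $Y$; the group $C_G(Y)$ is a Levi factor of $C_G(u)$; and $\g$ is a tilting module for every good subgroup. For the classes $A_4A_2$ and $A_6$, the group $X=C_G(Y)^\circ$ is of type $A_1$ \cite[Table~22.1.2]{LS12}. Put $M=XY$.

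After conjugating $Y$ in $C_G(u)$, we may assume that $Z(L)^\circ$ is a maximal torus of $X$. One root group $\{x(t)\}$ of $X$ then lies in $Q$, and $e=x'(0)$ lies in a single level $j\ge1$. The coroot of $X$ acts on level $i$ with weight $2i/j\le6$. So $X$ is good, and $\g$ has a filtration by induced $X$-modules of highest weight at most $2p-2$. In such a module, $e$ maps the weight space $m$ onto the weight space $m+2$ whenever $m\ge0$. Thus, for $i>j$, commutation with $v=x(1)$ gives a surjection
\[
Q_{i-j}/Q_{i-j+1}\longrightarrow Q_i/Q_{i+1}.
\]
This is a map of free $k\langle u\rangle$-modules, so it is also surjective on $u$-fixed points.

The pair $(u\,x(t),v)$ is $Q$-conjugate to a pair $(u,b)$ with $b\in vQ_{j+1}\cap C_Q(u)$. Suppose that $b\in vQ_i$ with $i>j$. By the surjectivity just proved and the lifting of fixed points, some element of $C_Q(u)$ conjugates $b$ into $vQ_{i+1}$. By induction, $(u\,x(t),v)$ is conjugate to $(u,v)$ for every $t$. The images of these pairs in $X/Z(X)$ are $(x(t),x(1))$, so they form a family.
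\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Subgroups of maximal rank}

One construction serves for all three bad primes. As in \cite{BMRT} and \cite{U}, we conjugate by a unipotent radical, and we put a central element of that radical in the tuple to stop a torus from rescaling the parameter.

\begin{prop}\label{minimal}
Let $(G,p)$ be $(G_2,2)$, $(F_4,3)$ or $(E_8,5)$, and let $M$ be the subsystem subgroup of type $A_1\tilde A_1$, $A_2\tilde A_2$ or $A_4A_4$ respectively. There is a family for $(G,M)$ whose members remain non-conjugate in the adjoint quotient of one factor $M_1$ of $M$ generated by long root groups.
\end{prop}

\begin{proof}
Take the simple root whose coefficient in $\tilde\alpha$ is $p$, and let $P=LQ$ be the corresponding maximal parabolic subgroup. The roots of $M$ are those of level $0$ and $\pm p$. Let $\gamma$ be the lowest root of level $p$, and let $M_1$ be the factor of $M$ that has $\gamma$ as a root. Let $u$ be a product of nontrivial root elements, one for each simple root of $L$.

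The class of $u$ is $\tilde A_1$, $\tilde A_2A_1$ or $A_4A_3$, of dimension $8$, $36$ or $200$. In each case no class of elements of order $p$ has larger dimension; the orders are given by the tables of \cite{La} and the dimensions by \cite[Ch.~22]{LS12}. The element $u\,x_\gamma(t)$ lies in $M$, so it has order $p$. Its limit under a cocharacter defining $P$ and $L$ is $u$. By maximality of the dimension, it is $G$-conjugate to $u$. A point that is conjugate to its limit under a cocharacter is conjugate to it under the associated unipotent radical \cite[Thm.~3.3]{BMRT13}. So $u\,x_\gamma(t)$ is $Q$-conjugate to $u$. As $x_{\tilde\alpha}(1)$ commutes with $u$ and $Q$, the commuting pairs
\[
\bigl(u\,x_\gamma(t),\ x_{\tilde\alpha}(1)\bigr),\qquad t\in k,
\]
are all $G$-conjugate. Their images in $M_1/Z(M_1)\cong PGL_p$ lift uniquely to pairs $(a_t,b)$ of unipotent matrices. We have $(a_t-1)^{p-1}=ct(b-1)$ for a constant $c\ne0$. So $t$ is an invariant of the class.
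\end{proof}

\begin{proof}[Proof of Theorem~\ref{maxrank}]
Under our hypothesis on $(G,p)$, the subsystem $\Psi$ is closed. Lemma~\ref{torsionfree} gives one direction. Suppose now that $\Z\Phi/\Z\Psi$ has $p$-torsion, so that $p$ is bad. If $\Phi$ is not simply laced, then $(G,p)$ is $(G_2,2)$ or $(F_4,3)$. By the Borel--de Siebenthal classification, $M$ is then the subgroup of Proposition~\ref{minimal}.

Let $\Phi$ be simply laced, with roots of squared length $2$. The torsion subgroup of $\Z\Phi/\Z\Psi$ embeds in the fundamental group of $\Psi$. By inspection of types $A$, $D$ and $E$, an element of order $p$ of that group has a representative in the rational span of a parabolic subsystem of $\Psi$ of type $A_{p-1}^m$. So $\Psi$ has a parabolic subsystem $\Psi'$ of this type with $\Phi':=\Phi\cap\mathbb Q\Psi'\ne\Psi'$. Choose one with $m$ minimal, and let $\delta\in\Phi'\setminus\Psi'$.

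By minimality, $\delta$ projects to a nonzero weight of each factor $A_{p-1}$. None of these weights lies in the root lattice, as otherwise $\delta\in\Psi'$. Their squared lengths are at most $2$, so they equal $i_j(p-i_j)/p$ with $0<i_j<p$. Hence
\[
\sum_{j=1}^m i_j(p-i_j)=2p .
\]
This forces $(p,m)=(2,4)$, $(3,3)$ or $(5,2)$. Therefore $(\Phi',\Psi')$ is $(D_4,A_1^4)$, $(E_6,A_2^3)$ or $(E_8,A_4A_4)$.

Let $G'$ be the Levi subgroup of $G$ with root system $\Phi'$, and let $M'$ be the Levi subgroup of $M$ with root system $\Psi'$. Proposition~\ref{minimal} gives a family for $(G',M')$. In the first two cases we use the folding embeddings $G_2\le D_4$ and $F_4\le E_6$. These take $M_1$ to a simple factor of $M'$, and the other factor into the product of the remaining ones. Finally, $(M,M')$ is a Richardson pair by Lemma~\ref{torsionfree}. So the family meets infinitely many $M$-classes.
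\end{proof}

\begin{proof}[Proof of Corollary~\ref{bad}]
Theorem~\ref{main} covers $(B_2,2)$ and $(G_2,3)$. In every other case $G$ has a Levi subgroup of type $G_2$, $B_3$, $C_3$ or $D_4$ if $p=2$, of type $F_4$ or $E_6$ if $p=3$, and of type $E_8$ if $p=5$. Maximal rank subgroups with closed root systems give reductive pairs \cite[Lem.~3.9]{BMRT}. So it suffices to find such a subgroup, with a family, in each of these types. Only $B_3$ and $C_3$ remain.

The embedding $G_2\le B_3$ gives a family for $(B_3,A_1A_1\tilde A_1)$. The special isogeny carries it to a family for $(Sp_6,SO_4\times Sp_2)$. Since $(Sp_4,SO_4)$ is a Richardson pair, this family meets infinitely many classes of $Sp_4\times Sp_2$, and the root system of that subgroup is closed.
\end{proof}

\end{document}
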